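\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dist}{dist}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}

\begin{document}

\title[Critical exponents of finite difference problems]{The critical exponents of superlinear elliptic finite difference problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35J61, 65N06; Secondary: 35B45, 39A14}
\keywords{finite differences, a priori bounds, critical exponent, spurious solutions, very weak solutions}

\begin{abstract}
McKenna, Reichel and Verbitsky proved mesh-independent bounds for positive finite difference solutions of $-\Delta u=u^p$ in an $n$-dimensional box when $p<\frac n{n-1}$, and conjectured that this exponent is critical. We prove that it is critical in the class of rectangular meshes: a uniform bound holds if and only if $p\le\frac n{n-1}$. For every larger $p$ it fails already on uniform meshes whose step does not divide the side of the box. Near a face of codimension $k$ the critical exponent is $\frac{n+k}{n+k-2}$. We also decide for which $p$ all limits of discrete solutions are very weak solutions of the differential problem. This happens exactly for $p\le\frac{2n-1}{2n-3}$ and for the isolated value $p=\frac{n-1}{n-2}$. Finally, for $p$ slightly above $\frac n{n-1}$ we find discrete solutions on uniform meshes which converge to unbounded very weak solutions.
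\end{abstract}

\maketitle

\section{Introduction}

Two questions arise when the problem
\begin{equation}\label{cont}
-\Delta u=u^p,\quad u\ge0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega
\end{equation}
is approximated by finite differences. Do the discrete solutions stay bounded, however the mesh is refined? If not, do they at least approach solutions of \eqref{cont} in a weak sense? We answer both questions for rectangular meshes in a box $\Omega=\prod_{i=1}^n(0,L_i)$, for all $n\ge2$ and $p>1$.

\medskip

For classical solutions in smooth domains, Gidas and Spruck \cite{GS} obtained a priori bounds up to the Sobolev exponent. The earlier method of Brezis and Turner \cite{BT} stops at $\frac{n+1}{n-1}$. This smaller exponent turned out to be critical for very weak solutions \cite{QS,So,DMP}, and in a box its place is taken by $\frac n{n-1}$, see \cite{MR,HMR}. Put
$$
d_i(x_i)=\min\{x_i,L_i-x_i\},\qquad w(x)=d_1(x_1)\cdots d_n(x_n).
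$$
A measurable $u\ge0$ is a \emph{very weak solution} of \eqref{cont} if $u^pw\in L^1(\Omega)$ and $u=\int_\Omega G_\Omega(\cdot,y)u(y)^p\,dy$ almost everywhere, where $G_\Omega$ is the Dirichlet Green function.

\medskip

It has long been known that discretizations of superlinear problems can have spurious solutions \cite{PSS,BL,BHW}. McKenna, Reichel and Verbitsky \cite{MRV} proved a mesh-independent bound for $p<\frac n{n-1}$ on meshes which divide each side of the box into equal parts. They conjectured that the exponent is critical, and suggested that beyond it the discrete solutions may detect unbounded very weak solutions. The theses \cite{Ve,Ha} continue the study of such bounds by means of discrete Liouville theorems. For Liouville theorems on $\Z^n$, half-lattices and quadrants see also \cite{GHS,CHZ}. On $\Z^n$, Garay and Novoa \cite{GN} recently proved nonexistence slightly above $\frac n{n-2}$ and existence slightly below $\frac{n+2}{n-2}$. To our knowledge, no exact threshold for the discrete boundary value problem was known.

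\medskip

A \emph{mesh} is a product $X=X_1\times\dots\times X_n$ of finite non-empty sets $X_i\subset(0,L_i)$. Its \emph{width} $h(X)$ is the length of the longest interval into which some $X_i$ cuts $(0,L_i)$. Let $\Delta_X$ be the usual $(2n+1)$-point Laplacian, recalled in Section~2. On the \emph{uniform mesh} $\Omega_h=\Omega\cap h\Z^n$ this is the scheme of Shortley and Weller \cite{SW}. If all $L_i/h$ are integers we call $\Omega_h$ \emph{fitted}, and then $\Delta_X$ is the operator of \cite{MRV}. We consider
\begin{equation}\label{disc}
-\Delta_Xu=f(x,u),\quad u\ge0\ \text{ in }X,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $f:\Omega\times[0,\infty)\to[0,\infty)$. With $\lambda_1=\sum_i\pi^2/L_i^2$, our hypotheses are
\begin{itemize}
\item[(F1)] $\lambda s-C_1\le f(x,s)\le C_1(s^p+1)$ for some $\lambda>\lambda_1$ and $C_1>0$,
\item[(F2)] $f(x,s)\ge s^p/C_1-C_1$.
\end{itemize}
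Condition (F1) is the one used in \cite{MRV}. A point of $\overline\Omega$ has \emph{type $k$} if it lies on exactly $k$ facets. Interior points have type $0$ and vertices have type $n$. We set
$$
p_k=\frac{n+k}{n+k-2},\qquad\text{so that}\qquad \frac n{n-1}=p_n<p_{n-1}<\dots<p_0,
$$
with $p_0=\infty$ if $n=2$.

\begin{theorem}[The critical exponent of a box]\label{T1}
Let $n\ge2$ and $p>1$.
\begin{itemize}
\item[(a)] Assume (F1) with $p<\frac n{n-1}$, or (F1) and (F2) with $p=\frac n{n-1}$. Then there are $h_0,M>0$ such that $u\le M$ for every solution of \eqref{disc} on every mesh of width at most $h_0$.
\item[(b)] If $p>\frac n{n-1}$ and $f=s^p$, there is no such bound. In the unit cube there are $\delta_0>0$ and $N_0$ with the following property. Whenever $1/h=N+\delta$ with an integer $N\ge N_0$ and $0<\delta\le\delta_0$, problem \eqref{disc} on $\Omega_h$ has a positive solution with $\max u\ge h^{-2/(p-1)}$.
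\end{itemize}
\end{theorem}

\begin{theorem}[The critical exponent of a point]\label{T2}
Let $x_0\in\overline\Omega$ have type $k$.
\begin{itemize}
\item[(a)] Assume (F1) with $p<p_k$, or (F1) and (F2) with $p=p_k$. Then there are $h_0,M>0$ and a neighbourhood of $x_0$ in which $u\le M$ for every solution of \eqref{disc} on every mesh of width at most $h_0$.
\item[(b)] If $p>p_k$ and $f=s^p$, there are meshes $X^j$ with $h(X^j)\to0$, nodes $z_j\to x_0$ and positive solutions $u_j$ with $u_j(z_j)\ge h(X^j)^{-2/(p-1)}$. The ratio of the longest to the shortest step of $X^j$ stays bounded.
\end{itemize}
\end{theorem}

In the next two theorems, grid functions are regarded as piecewise constant functions on $\Omega$.

\begin{theorem}[Convergence of the scheme]\label{T3}
Let $f=s^p$. Every sequence of solutions of \eqref{disc} on meshes whose widths tend to zero has a subsequence which converges in $L^1_{\rm loc}(\Omega)$. All limits obtained in this way are very weak solutions of \eqref{cont} if and only if
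$$
p\le\frac{2n-1}{2n-3}\qquad\text{or}\qquad n\ge3\ \text{ and }\ p=\frac{n-1}{n-2}.
$$
\end{theorem}

\begin{theorem}[Singular limits]\label{T4}
Let $\Omega$ be the unit cube and $f=s^p$. There are $\bar p>\frac n{n-1}$ and $\theta_0>0$ such that for all $p\in(\frac n{n-1},\bar p)$ and $\theta\in(0,\theta_0]$ the following holds. There are $h_j\to0$ and positive solutions on the uniform meshes $\Omega_{h_j}$ which converge in $L^1_{\rm loc}(\Omega)$ to an unbounded very weak solution $u$ of \eqref{cont} with $\int_\Omega u^pw\,dx=\theta$.
\end{theorem}

The exponent in \cite[Theorem 2]{MRV} is also sharp under the exact hypotheses of that theorem.

\begin{proposition}[Fitted meshes]\label{P5}
Let $\Omega$ be the unit cube and $p>\frac n{n-1}$. There is an increasing $C^1$-function $f=f(s)$ satisfying (F1), and there is an unbounded sequence of solutions of \eqref{disc} on fitted meshes $\Omega_{h_j}$ with $h_j\to0$. If $p$ is large enough, one can take $f=s^p$.
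\end{proposition}

\noindent
{\bf Remarks.} (a) Problem (iv) of \cite{MRV} asks for blow-up with $f=s^p$ on fitted meshes. In this literal form we obtain it only for large $p$. To reach every $p>\frac n{n-1}$ we vary either the position of the boundary in the mesh (Theorem~\ref{T1}) or the nonlinearity (Proposition~\ref{P5}). Lemma~\ref{gap} and the result of \cite{GN} suggest that some such freedom is necessary.

(b) Theorem~\ref{T1}(b) has a simple mechanism. The node at distance $\delta h$ from $n$ facets can carry a spike of height about $(\delta h^2)^{-1/(p-1)}$. Its influence on the bulk of the mesh is damped by a factor $\delta^{n-1}$. For small $\delta$ the damping wins exactly when $p>\frac n{n-1}$. Building lattice solutions from weakly coupled sites is in the spirit of \cite{MA}.

(c) The isolated exponent in Theorem~\ref{T3} arises as follows. Let $p'=\frac p{p-1}$. A face of codimension $k$ supports spikes when $2p'<n+k$. Many spikes can merge into a source spread over that face, much as in homogenization \cite{CM}, when $2p'>2k$. The intervals $(2k,n+k)$, $1\le k<n$, cover all of $(2,2n-1)$ except the point $2n-2$. The meshes used for this part have unbounded step ratios.

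(d) The Hardy inequality used in \cite{MRV} does not hold uniformly on general meshes, as the indicator function of a node close to the boundary shows. We replace it by a heat kernel bound valid on every mesh. The weighted spaces and the bootstrap are modelled on the continuous theory in \cite{FSW,QS}.

\medskip

Section~2 describes the scheme. Section~3 states the linear estimates, whose longer proofs are in the Appendix. Section~4 contains the a priori bounds, Section~5 the construction of spikes, and Section~6 the proofs of Theorems~\ref{T3} and~\ref{T4}. Some open questions follow in Section~7. Unless stated otherwise, the positive constants $c,C$ depend neither on the mesh nor on the solution. We will often use that $p>p_k$ is equivalent to $2p'<n+k$.

\section{Meshes and the discrete Laplacian}

For $x_i\in X_i$ let $\ell_i^\pm$ be the distances from $x_i$ to its two neighbours in $X_i\cup\{0,L_i\}$. Put $m_i(x_i)=\frac12(\ell_i^++\ell_i^-)$ and $m(x)=\prod_im_i(x_i)$. A grid function is a function on $X$, extended by zero to $\partial\Omega$. We define $\Delta_X=\sum_iD_i$, where
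$$
D_iu(x)=\frac1{m_i(x_i)}\left(\frac{u(x+\ell_i^+e_i)-u(x)}{\ell_i^+}-\frac{u(x)-u(x-\ell_i^-e_i)}{\ell_i^-}\right).
$$
Equivalently,
\begin{equation}\label{mean}
-\Delta_Xu(x)=\Lambda(x)\big(u(x)-\overline u(x)\big),\qquad\Lambda(x)=\sum_{i=1}^n\frac2{\ell_i^+\ell_i^-},
\end{equation}
where $\overline u(x)$ is a convex combination of the values at the $2n$ neighbours of $x$. To regard $u$ as a function on $\Omega$, we give it the value $u(x)$ on the cell $\prod_i[x_i-\frac12\ell_i^-,x_i+\frac12\ell_i^+)$, which has volume $m(x)$, and the value zero outside all cells.

The operator $\Delta_X$ is symmetric for $\langle u,v\rangle=\sum_Xuvm$, and
\begin{equation}\label{energy}
\langle-\Delta_Xu,u\rangle=\sum_{i=1}^n\ \sum_{\text{edges }xy\,\parallel\,e_i}\frac{(u(x)-u(y))^2}{|x-y|}\prod_{j\ne i}m_j(x_j),
\end{equation}
where edges ending on $\partial\Omega$ are included. Since $D_i$ is twice a second divided difference, a function $v\in C^2[0,L_i]$, taken with its own boundary values, satisfies
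\begin{equation}\label{consist}
D_iv(x_i)=v''(\xi)\quad\text{for some $\xi$ with }|\xi-x_i|\le h(X).
\end{equation}
Replacing non-negative boundary values by zero can only decrease $D_iv$.

Let $P_t=e^{t\Delta_X}$ and $G=(-\Delta_X)^{-1}=\int_0^\infty P_t\,dt$. Their kernels with respect to $m$ are denoted by $K_t(x,y)$ and $G(x,y)$. Both are positive and symmetric, and $K_t$ is the product of the one-dimensional kernels. In one dimension $G(x,y)=\min\{x,y\}(L-\max\{x,y\})/L$. In every dimension the maximum principle gives
\begin{equation}\label{torsion}
G1(x)\le\tfrac12\min_ix_i(L_i-x_i).
\end{equation}
If $-\Delta_Xv\ge0$, then $P_tv\le v$. In particular $P_t1\le1$, and $P_tw\le w$ because each $d_i$ is concave.

\section{Weighted norms and linear estimates}

In this section $n\ge1$. We use the norms
$$
\|u\|_q=\Big(\sum_{x\in X}|u(x)|^qw(x)m(x)\Big)^{1/q},\qquad\|u\|_\infty=\max_X|u|.
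$$
Since $P_t1\le1$ and $P_tw\le w$, the operator $P_t$ is a contraction for $q=\infty$ and for $q=1$. Let $\phi_1(x)=\prod_i\sin(\pi x_i/L_i)$.

\begin{lemma}[The first eigenfunction]\label{eigen}
Let $\lambda_X$ be the first eigenvalue of $-\Delta_X$ and $\phi_X>0$ its eigenfunction with maximum $1$. Then $\lambda_X\ge c$ for all meshes, and $cw\le\phi_X\le Cw$ if $h(X)$ is small. As $h(X)\to0$ we have $\lambda_X\to\lambda_1$ and $\|\phi_X-\phi_1\|_\infty\to0$.
\end{lemma}

\begin{proof}
By separation of variables we may take $n=1$. The piecewise linear interpolant of $\phi_X$ is concave, so $\phi_X\ge d/L$. From $\phi_X=\lambda_XG\phi_X$ and \eqref{torsion} we get $\phi_X\le\lambda_Xx(L-x)/2$, hence $\lambda_X\ge8/L^2$. On fine meshes $G\phi_X\ge c$ near the midpoint, so $\lambda_X\le C$. Therefore $\phi_X\le Cd$, and by concavity the interpolants are uniformly Lipschitz. Every limit point $(\lambda,\phi)$ satisfies $\phi=\lambda\int G_\Omega(\cdot,y)\phi(y)\,dy$ with $\phi\ge0$ and $\max\phi=1$. Hence it equals $(\lambda_1,\phi_1)$.
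\end{proof}

\begin{theorem}[Heat kernel bounds]\label{heat}
Let $n=1$. For all meshes, all nodes $x,y$ and all $t>0$,
\begin{equation}\label{hk}
K_t(x,y)\le\frac{C\,d(y)}{\sqrt t\,(\sqrt t+d(y))},\qquad\sum_{z\in X}K_t(z,y)(z-y)^2m(z)\le2t.
\end{equation}
Given $\rho>0$ and $l\in\N$, there are $h_0,C>0$ such that
\begin{equation}\label{off}
K_t(x,y)\le Ct^ld(y)\qquad\text{if }|x-y|\ge\rho\text{ and }h(X)\le h_0.
\end{equation}
\end{theorem}

\begin{theorem}[Estimates for the Green operator]\label{green}
Let $0\le k\le n$, $\nu=n+k$ and $\rho_0>0$. Suppose that
$$
1\le q\le r\le\infty,\quad\frac1q-\frac1r<\frac2\nu,\qquad\text{or}\qquad1<q<r<\infty,\quad\frac1q-\frac1r=\frac2\nu.
$$
Then $\|Gg\|_r\le C\|g\|_q$ for every mesh and every $g$ supported in the set where $d_i(x_i)\ge\rho_0$ for all $i>k$.
\end{theorem}

We fix some notation for a point $x_0$ of type $k$. After reflections and a permutation of the coordinates, $x_{0,i}=0$ for $i\le k$. Let $\nu=n+k$ and
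$$
Q_\rho=\{x\in\overline\Omega:|x-x_0|_\infty<\rho\}.
$$
Let $2\rho_0$ be the smallest of the numbers $L_i$ $(i\le k)$ and $d_i(x_{0,i})$ $(i>k)$. On $Q_{\rho_0}$ the weight $w$ is comparable to $x_1\cdots x_k$, and Theorem~\ref{green} applies to functions supported there. Fix a smooth $\chi:\R\to[0,1]$ which equals $1$ on $[-2,2]$ and vanishes outside $[-3,3]$. For $0<\rho\le\rho_0/4$ put $\zeta_\rho(x)=\prod_i\chi((x_i-x_{0,i})/\rho)$.

\begin{lemma}[Localization]\label{local}
If $h(X)$ is small in terms of $\rho$, then:
\begin{itemize}
\item[(a)] $G(x,y)\le C_\rho w(y)$ whenever $|x-y|_\infty\ge\rho$;
\item[(b)] if $\nu>2$ and $1\le q<\frac{\nu+1}{\nu-2}$, then $\|\zeta_\rho Gg-G(\zeta_\rho g)\|_q\le C_{\rho,q}\|g\|_1$ for all $g$.
\end{itemize}
\end{lemma}

\section{A priori bounds}

Assume (F1), let $u$ solve \eqref{disc}, and put $g=f(\cdot,u)$. Then
$$
\lambda_X\langle u,\phi_X\rangle=\langle g,\phi_X\rangle\ge\lambda\langle u,\phi_X\rangle-C.
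$$
On fine meshes Lemma~\ref{eigen} therefore gives
\begin{equation}\label{L1}
\|u\|_1+\|g\|_1\le C.
\end{equation}
To treat the critical exponents themselves we must show that $g$ does not concentrate.

\begin{lemma}[A local estimate]\label{test}
Let $u\ge0$ and $g=-\Delta_Xu\ge0$. If $2h(X)\le\rho\le\rho_0/4$, then
$$
\|g\one_{Q_\rho}\|_1\le C\rho^{\nu/p'-2}\,\|u\one_{Q_{4\rho}\setminus Q_\rho}\|_p,
$$
where $C$ is independent of $\rho$ and $p$.
\end{lemma}

\begin{proof}
The function $\psi=x_1\cdots x_k\zeta_\rho$ vanishes on $\partial\Omega$ and is a product of functions of one variable. By \eqref{consist}, $D_i$ annihilates the $i$-th factor unless $\frac32\rho\le|x_i-x_{0,i}|\le\frac72\rho$. In this range the result is $O(x_i\rho^{-2})$ for $i\le k$ and $O(\rho^{-2})$ for $i>k$. Hence $|\Delta_X\psi|\le C\rho^{-2}w\one_{Q_{4\rho}\setminus Q_\rho}$. Now use $\langle g,\psi\rangle=\langle u,-\Delta_X\psi\rangle$, H\"older's inequality and $\|\one_{Q_{4\rho}}\|_1\le C\rho^\nu$.
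\end{proof}

Suppose that (F1) and (F2) hold, and let $u_j$ be solutions on meshes whose widths tend to zero. By \eqref{L1} we have, along a subsequence,
\begin{equation}\label{mu}
\sum_xu_j(x)^pw(x)m(x)\,\delta_x\rightharpoonup\mu
\end{equation}
for a finite measure $\mu$ on $\overline\Omega$.

\begin{lemma}[No concentration]\label{noatom}
If $x_0$ has type $k$ and $p\ge p_k$, then $\mu(\{x_0\})=0$. If $n\ge3$ and $p=p_{n-2}$, then $\mu(E)=0$ for every closed one-dimensional edge $E$ of $\Omega$.
\end{lemma}

\begin{proof}
In the first case $\nu/p'\ge2$. Lemma~\ref{test} and (F2) give
$$
\mu(\{x_0\})\le\mu(Q_\rho)\le C\mu(\overline{Q_{4\rho}}\setminus Q_\rho)^{1/p}+C\rho^\nu.
$$
The right-hand side tends to zero with $\rho$, because $\mu$ is finite.

In the second case $p'=n-1$. Let $E$ be given by $x_1=\dots=x_{n-1}=0$, and let $T_\rho=\{x\in\overline\Omega:x_1,\dots,x_{n-1}<\rho\}$. Repeat the proof of Lemma~\ref{test} with $\psi=\phi_{X_n}(x_n)\prod_{i<n}x_i\chi(x_i/\rho)$. By Lemma~\ref{eigen},
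$$
|\Delta_X\psi|\le C\rho^{-2}w\one_{T_{4\rho}\setminus T_\rho}+Cw\one_{T_{4\rho}}.
$$
Since $\|\one_{T_{4\rho}}\|_1^{1/p'}\le C\rho^2$, we get $\mu(E)\le C\mu(\overline{T_{4\rho}}\setminus T_\rho)^{1/p}+C\rho^2$. This again tends to zero.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2}(a) and \ref{T1}(a)]
The global bound follows from the local one by compactness of $\overline\Omega$. For the local bound, take any sequence of solutions on meshes whose widths tend to zero. It suffices to find a subsequence which is bounded in a neighbourhood of $x_0$. We omit the index and discard finitely many terms when needed.

\smallskip
\emph{Step 1. There are $q_0>p$ and $\rho>0$ with $\|u\one_{Q_\rho}\|_{q_0}\le C$.} By Lemma~\ref{local}(a) and \eqref{L1},
\begin{equation}\label{split}
u\le G(g\one_{Q_{2\rho}})+C_\rho\quad\text{in }Q_\rho.
\end{equation}
If $p<p_k$, choose $q_0\in(p,p_k)$. Then $1-1/q_0<2/\nu$, and the claim follows from \eqref{L1} and Theorem~\ref{green}.

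If $p=p_k=\frac\nu{\nu-2}$, choose $q_0\in(p,\frac{\nu+1}{\nu-2})$ and define $a$ by $1/a=1/q_0+2/\nu$. Then $a>1$. Lemma~\ref{local}(b), Theorem~\ref{green} and H\"older's inequality give
$$
\|\zeta_\rho u\|_{q_0}\le C\|\zeta_\rho u^p\|_a+C_\rho\le C\|u\one_{Q_{4\rho}}\|_p^{p-1}\|\zeta_\rho u\|_{q_0}+C_\rho,
$$
with $C$ independent of $\rho$. Pass to a subsequence satisfying \eqref{mu}. By Lemma~\ref{noatom} we can fix $\rho$ so that eventually $C\|u\one_{Q_{4\rho}}\|_p^{p-1}\le\frac12$. Absorbing the first term proves the claim.

\smallskip
\emph{Step 2. Bootstrap.} Since $q_0>p$ and $1/p'\le2/\nu$, the number $\gamma=2/\nu-(p-1)/q_0$ is positive. Suppose $\|u\one_{Q_{2\rho}}\|_q\le C$ for some $q\ge q_0$. Then $\|g\one_{Q_{2\rho}}\|_{q/p}\le C$. Put $1/r=\max\{0,1/q-\gamma/2\}$, so that $p/q-1/r<2/\nu$. By \eqref{split} and Theorem~\ref{green}, $\|u\one_{Q_\rho}\|_r\le C$. After finitely many steps we reach $r=\infty$.
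\end{proof}

\section{Solutions with spikes}

We use the Poincar\'e--Miranda theorem: a continuous map from a product of $l$ compact intervals to $\R^l$ has a zero if each component is $\le0$ on one of the two corresponding faces and $\ge0$ on the other.

\begin{lemma}[Existence below a barrier]\label{miranda}
Let $f=f(s)\ge0$ be continuous, $\emptyset\ne Z\subset X$ and $0<s'<s$. Let $W>0$ be a grid function with $-\Delta_XW\ge f(W)$ on $X\setminus Z$. Assume that for all $z\in Z$
$$
W(z)\ge s,\qquad\Lambda(z)s\le f(s),\qquad\Lambda(z)\big(s'-\overline W(z)\big)\ge f(s').
$$
Then \eqref{disc} has a positive solution $u\le W$ with $u\ge s'$ on $Z$.
\end{lemma}

\begin{proof}
Consider $F(u)=-\Delta_Xu-f(u)$ on the set where $0\le u\le W$ off $Z$ and $s'\le u\le s$ on $Z$. There $0\le\overline u\le\overline W$. By \eqref{mean}, for $x\notin Z$ we have $F(u)(x)\le0$ if $u(x)=0$, and $F(u)(x)\ge0$ if $u(x)=W(x)$. For $z\in Z$ we have $F(u)(z)\le0$ if $u(z)=s$, and $F(u)(z)\ge0$ if $u(z)=s'$. So $F$ has a zero, which is positive because $G(x,y)>0$.
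\end{proof}

We now define the meshes. Fix $0\le k\le n$, put $\nu=n+k$, and let $h>0$ be small and $0<\eps\le\frac14$. For $i\le k$ let
$$
Z_i=\{\eps^2h\},\qquad X_i=(0,L_i)\cap(\eps^2h+h\Z).
$$
For $i>k$ let $Z_i$ be any non-empty subset of $h\Z\cap[3h,L_i-3h]$, and let
$$
X_i=\big((0,L_i)\cap h\Z\big)\cup(Z_i-\eps h)\cup(Z_i+\eps h).
$$
We allow the largest point of any $X_i$ to be omitted. The points of $Z_i$ are called \emph{marked}, and $Z=\prod_iZ_i$. With $\tau=(\eps h)^{-2}$, we have $2/(\ell_i^+\ell_i^-)=2\tau$ at every marked point, for both kinds of direction. Thus $\Lambda=2n\tau$ on $Z$.

\begin{lemma}[Reduction to a supersolution]\label{reduce}
There are $\eps_0,C_0>0$, depending only on $n$ and $p$, with the following property. Let $\eps\le\eps_0$ and
$$
S(x)=C_0\,\eps^{\nu-2p'}h^{-2p'}\exp\Big(-\frac1h\sum_{i=1}^n\dist(x_i,Z_i)\Big).
$$
If some $\Psi\ge0$ satisfies $-\Delta_X\Psi\ge C_0\Psi^p+S$ in $X$, then \eqref{disc} with $f=s^p$ has a positive solution with $u\ge\frac12(\eps h)^{-2/(p-1)}$ on $Z$.
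\end{lemma}

\begin{proof}
Let $A=24n$. Define $b_i=1$ on $Z_i$, and on $X_i\setminus Z_i$ put
$$
b_i=A\eps^2e^{-\dist(\cdot,Z_i)/h}\quad(i\le k),\qquad b_i=A\eps\,e^{-\dist(\cdot,Z_i)/h}\quad(i>k).
$$
At a marked point $-D_ib_i\ge2\tau(1-A\eps)\ge\frac32\tau b_i$ if $\eps$ is small.

At an unmarked point $x_i$ we have $m_i(x_i)\ge h/4$, so
$$
D_ib_i(x_i)\le\frac4h\sum_y\frac{b_i(y)}{|x_i-y|},
$$
where $y$ runs over the neighbours of $x_i$ in $X_i$. An unmarked neighbour has $h/2\le|x_i-y|\le h$ and contributes at most $8e\,\eps^2\tau b_i(x_i)$. There is at most one marked neighbour. It contributes $4/h^2$ if $i\le k$ and $4/(\eps h^2)$ if $i>k$, which in both cases is at most $\frac{4e}A\tau b_i(x_i)$. As $4e<12$, we get $D_ib_i\le\frac\tau{2n}b_i$ at unmarked points for small $\eps$.

Let $B(x)=\prod_ib_i(x_i)$, and let $Y$ be the set of nodes without a marked coordinate. Summing over $i$ gives
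$$
-\Delta_XB\ge\tau B-2\tau B\one_Y.
$$
Put $s=(2n\tau)^{1/(p-1)}$ and $W=sB+\Psi$. On $Y$ the powers of $\eps$ in $B$ multiply to $\eps^\nu$, and $\tau s$ is a constant multiple of $(\eps h)^{-2p'}$. So $2\tau sB\one_Y\le S$ for large $C_0$, and
$$
-\Delta_XW\ge\tau sB+C_0\Psi^p.
$$
Off $Z$ we have $B\le A\eps$, and hence
$$
W^p\le2^{p+1}n(A\eps)^{p-1}\tau sB+2^p\Psi^p\le-\Delta_XW
$$
if $\eps$ is small and $C_0\ge2^p$.

Let $y\in X$ be a neighbour of a point of $Z$. Then $y\notin Z$. In the unmarked coordinate of $y$ both steps are at least $\eps h$, so $\Lambda(y)\le2n\tau=s^{p-1}$. By \eqref{mean}, $C_0\Psi(y)^p\le\Lambda(y)\Psi(y)$. Therefore
$$
W(y)\le\big(A\eps+C_0^{-1/(p-1)}\big)s\le(2^{-1}-2^{-p})s
$$
for small $\eps$ and large $C_0$. Lemma~\ref{miranda} now applies with $s'=s/2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2}(b) and \ref{T1}(b)]
For $i>k$ let $Z_i$ consist of one point within distance $h$ of $x_{0,i}$. Then $Z=\{z\}$ and $z\to x_0$ as $h\to0$. Since $p>p_k$, the number $q=\nu/(2p')$ exceeds $1$, and $\frac1q-\frac1{pq}=\frac2\nu$.

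Enlarge the box by replacing $(0,L_i)$ with $(-1,L_i+1)$ and $X_i$ with $X_i\cup\{0,L_i\}$ for $i>k$. In this proof $G$ and the norms refer to the enlarged box. Theorem~\ref{green} gives $\|Gg\|_{pq}\le C\|g\|_q$ for all $g$ supported in $X$. The weight is at most $Cx_1\cdots x_k$, so
$$
\|S\one_X\|_q\le C\eps^{\nu-2p'}h^{-2p'}h^{\nu/q}=C\eps^{\nu-2p'}.
$$
Define
\begin{equation}\label{iter}
\Psi_0=0,\qquad\Psi_{l+1}=G\big((C_0\Psi_l^p+S)\one_X\big).
\end{equation}
This sequence increases, and $\|\Psi_{l+1}\|_{pq}\le C\|\Psi_l\|_{pq}^p+C\eps^{\nu-2p'}$. It is therefore bounded for all $\eps$ below a threshold independent of $h$. Its limit, restricted to $X$, satisfies the hypothesis of Lemma~\ref{reduce}, since we have only replaced non-negative boundary values by zero.

For small $\eps$ the resulting solution has $u(z)\ge h^{-2/(p-1)}\ge h(X)^{-2/(p-1)}$. Keep $\eps$ fixed and omit the largest point of $X_i$ whenever it is within $h/2$ of $L_i$. Then all steps lie between $\eps^2h$ and $2h$. This proves Theorem~\ref{T2}(b).

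For Theorem~\ref{T1}(b) take $k=n$. In the unit cube, with $1/h=N+\delta$, $\eps^2=\delta$ and no point omitted, $X$ is the image of $\Omega_h$ under $x\mapsto(1,\dots,1)-x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P5}]
Fix $r>p_n$ and put $q=n/r'>1$. Let $X=\Omega_h$ with $1/h$ a large integer, and let $z=(h,\dots,h)$. Set $|v|_*=h^{-2/(r-1)}\|v\|_{rq}$. Since $wm\ge h^{2n}$, we have $\|v\|_\infty\le|v|_*$. Theorem~\ref{green} with $k=n$ gives, for $v\ge0$,
$$
|h^{-2}G(v^r)|_*\le C|v|_*^r,\qquad|h^{-2}G\one_z|_*\le C.
$$
Let $\Gamma=G(\cdot,z)/G(z,z)$. By \eqref{mean}, $\Gamma\le2nh^{-2}G\one_z$, so $|\Gamma|_*\le C$. The maximum of $\Gamma$ over $X\setminus\{z\}$ is attained at a neighbour of $z$. Such a node has $n-1$ neighbours on $\partial\Omega$, so $\Gamma\le\frac{n+1}{2n}\le\frac34$ off $z$.

For a small $\eta\in(0,1)$ independent of $h$, monotone iteration as in \eqref{iter} gives a solution of $\Psi=\eta h^{-2}G((\Gamma+\Psi)^r)$ with $0\le\Psi\le\frac18$. For any $s>0$, the function $W=s(\Gamma+\Psi)$ satisfies
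$$
-\Delta_XW=\eta h^{-2}s^{1-r}W^r,\quad W\le\tfrac78s\quad\text{off }z,\qquad\overline W(z)\le\tfrac7{16}s.
$$
Lemma~\ref{miranda} with $s'=\frac78s$ yields a solution with $u(z)\ge\frac78s$, provided that
\begin{equation}\label{cond}
f(s)\ge2nh^{-2}s,\qquad f(\sigma)\le\eta h^{-2}s^{1-r}\sigma^r\quad\text{for }0\le\sigma\le\tfrac78s.
\end{equation}
For the pure power with $s^{p-1}=2nh^{-2}$, this holds as soon as $2n(7/8)^{p-r}\le\eta$.

For a general $p>p_n$ choose $r\in(p_n,p)$. Put $a_j=(2n/\eta)^j$ and $s_0=0$, and define $s_j$ by $a_js_j^{r-1}=2nh_j^{-2}$ for $j\ge1$. Let the integers $1/h_j$ grow so fast that $\frac78s_j>s_{j-1}$ and $a_j\le(\frac78s_j)^{p-r}$. Take a smooth non-decreasing function $a$ which equals $a_j$ on $[s_j,\frac78s_{j+1}]$ for all $j\ge0$. Then $f(\sigma)=a(\sigma)\sigma^r$ lies between $\sigma^r$ and $\sigma^r+\sigma^p$, and it satisfies \eqref{cond} for each pair $(h_j,s_j)$.
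\end{proof}

\section{Limits of discrete solutions}

In this section $f=s^p$.

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Compactness.} By \eqref{L1},
$$
\|u-P_tu\|_1=\Big\|\int_0^tP_s(u^p)\,ds\Big\|_1\le Ct.
$$
For fixed $t$, the function $P_{t/2}u$ is uniformly bounded by \eqref{hk} and \eqref{L1}. By the spectral theorem, $P_tu$ then has bounded energy \eqref{energy}. By the Cauchy--Schwarz inequality its piecewise constant extension has bounded total variation. So the functions $P_tu$ are precompact in $L^1(\Omega)$ for each $t$, and any sequence $u_j$ as in the theorem is precompact in $L^1_{\rm loc}(\Omega)$. We pass to a subsequence for which $u_j\to u$ and \eqref{mu} holds.

\smallskip
\emph{Sufficiency.} The condition says that $p\le p_{n-1}$, or that $n\ge3$ and $p=p_{n-2}$. Near a point of type $k$ with $p\le p_k$, the $u_j$ are bounded by Theorem~\ref{T2}(a), so $\mu=u^pw\,dx$ there. The remaining points, if there are any, are the vertices when $p\le p_{n-1}$, and the closed edges when $p=p_{n-2}$. By Lemma~\ref{noatom} they carry no mass. Thus
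\begin{equation}\label{nodefect}
\mu=u^pw\,dx\quad\text{on }\overline\Omega.
\end{equation}
Let $\varphi\in C_c^\infty(\Omega)$, and let $\psi$ solve $-\Delta\psi=\varphi$ with zero boundary values. Odd reflection shows that $\psi\in C^2(\overline\Omega)$. Let $\psi_j=G\varphi$ on the $j$-th mesh. By \eqref{consist} and \eqref{torsion}, $\|\psi_j-\psi\|_\infty\to0$. Since $|\varphi|\le C\phi_X$, Lemma~\ref{eigen} gives $|\psi_j|\le Cw$. By \eqref{nodefect} we can pass to the limit in $\langle u_j,\varphi\rangle=\langle u_j^p,\psi_j\rangle$ and obtain $\int u\varphi=\int u^p\psi$. So $u$ is a very weak solution.

\smallskip
\emph{Necessity.} Now $2p'<2n-1$ and $p'\ne n-1$. Let $k$ be the integer with $k<p'\le k+1$. Then $1\le k\le n-1$, and we claim that $2p'<\nu=n+k$. For $k=n-1$ this is assumed. For $k=n-2$ it follows from $p'\ne n-1$. For $k\le n-3$ it follows from $2p'\le2k+2$.

Use the meshes of Section~5 with $Z_i=h\Z\cap[\frac13L_i,\frac23L_i]$ for $i>k$. For a small fixed $\kappa>0$ define $\eps$ by
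$$
\eps^{\nu-2p'}=\kappa h^{2p'-2k},
$$
so that $\eps\to0$ as $h\to0$. Then
$$
S(x)\le S'(x_1,\dots,x_k):=eC_0\,\kappa h^{-2k}e^{-(x_1+\dots+x_k)/h}
$$
once $k\eps^2\le1$. On the $k$-dimensional mesh $X_1\times\dots\times X_k$ we have $\|S'\|_1\le C\kappa$. Since $1/p'<1/k$, Theorem~\ref{green} in dimension $k$ gives $\|Gg\|_p\le C\|g\|_1$ for all $g$ on that mesh. For small $\kappa$, monotone iteration as in \eqref{iter} yields a solution $\Psi\ge0$ of $\Psi=G(C_0\Psi^p+S')$ there. Extended to $X$ as a function independent of $x_{k+1},\dots,x_n$, it satisfies the hypothesis of Lemma~\ref{reduce}.

We obtain solutions $u_h$ with a spike at each of the at least $ch^{k-n}$ points of $Z$. At these points $w\ge c(\eps^2h)^k$ and $m\ge ch^k(\eps h)^{n-k}$. Hence
$$
\|u_h^p\one_Z\|_1\ge c\,\eps^{\nu-2p'}h^{2k-2p'}=c\kappa.
$$
Let $u$ be a limit of the $u_h$, and consider the identity $\lambda_X\langle u_h,\phi_X\rangle=\langle u_h^p,\phi_X\rangle$. Since $\|u_h\|_p$ is bounded, the left-hand side tends to $\lambda_1\int u\phi_1$. On the right we use Fatou's lemma on compact subsets of $\Omega$, which eventually do not meet the cells of $Z$. This gives
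$$
\lambda_1\int_\Omega u\phi_1\,dx\ge\int_\Omega u^p\phi_1\,dx+c\kappa.
$$
Every very weak solution satisfies $\lambda_1\int u\phi_1=\int u^p\phi_1$, by Tonelli's theorem. So $u$ is not a very weak solution.
\end{proof}

For Theorem~\ref{T4} we move the boundary through one mesh cell and show that a degree changes. The starting point is the following lemma.

\begin{lemma}[A gap above zero]\label{gap}
Let $\Omega$ be the unit cube. There are $\bar p\in(p_n,p_{n-1})$ and $\theta_0>0$ such that the following holds for $p_n<p<\bar p$.
\begin{itemize}
\item[(a)] On a fitted mesh $\Omega_h$ with $h\le\frac14$, the only solution with $\|u\|_p^p\le\theta_0$ is $u=0$.
\item[(b)] Let $u$ be the limit of solutions with $\|u_j\|_p^p\le\theta_0$ on meshes whose widths tend to zero. If $u$ is bounded, then $u=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\alpha=2n-2p'$ and assume $0<\alpha\le\frac12$. All constants below then depend only on $n$. Let $\eta\in(0,1)$ be fixed later, and let $u$ be a solution with $\|u\|_p^p\le\theta_0:=\eta/2$ on a mesh of width $h\le\frac14$.

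At a vertex put $\rho_l=\frac124^{-l}$ and $a_l=\rho_l^{-\alpha}\|u^p\one_{Q_{\rho_l}}\|_1$. Then $a_0\le\eta$. Raising the inequality of Lemma~\ref{test} to the power $p$ gives
$$
a_{l+1}+c\,a_{l+1}^p\le4^\alpha a_l\qquad\text{if }\rho_{l+1}\ge2h.
$$
Choose $\bar p$ so close to $p_n$ that $4^\alpha\le1+c\eta^{p-1}$ for $p_n<p<\bar p$. By induction, $a_l\le\eta$ as long as $\rho_l\ge2h$. Let $R(x)=\max_id_i(x_i)$, the distance to the nearest vertex in the maximum norm. We have shown that
\begin{equation}\label{morrey}
\|u^p\one_{\{R<\rho\}}\|_1\le C\eta\rho^\alpha\qquad\text{for }\rho\ge h.
\end{equation}

On a fitted mesh no node has $R<h$, so \eqref{morrey} holds for all $\rho>0$. By \eqref{hk},
$$
K_t(x,y)\le Ct^{-n}w(y)\,\frac{\sqrt t}{\sqrt t+R(y)}.
$$
Summing over dyadic ranges of $R$ gives $P_t(u^p)\le C\eta t^{-n+\alpha/2}=C\eta t^{-p'}$. Suppose that $M=\|u\|_\infty>0$, and split $u=\int_0^\infty P_t(u^p)\,dt$ at $T=\frac12M^{1-p}$. This gives
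$$
M\le TM^p+C\eta T^{1-p'}\le(\tfrac12+C\eta)M.
$$
We fix $\eta$ so small that this is impossible, which proves (a).

In (b), the limit $u$ is a very weak solution by Theorem~\ref{T3}. By Fatou's lemma it satisfies the integral version of \eqref{morrey} for all $\rho>0$. The Dirichlet heat kernel of an interval obeys the first bound in \eqref{hk}, by comparison with the explicit kernel of a half-line. So the preceding paragraph applies to $u$, with integrals in place of sums.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Take $\bar p$ and $\theta_0$ from Lemma~\ref{gap}. Then $n-1<p'<n$. Fix $N\ge4$. For $0<\delta\le1$ let $h=1/(N+\delta)$ and
$$
X^\delta=\{(j+\delta)h:0\le j\le N-1\}^n,\qquad z=(\delta h,\dots,\delta h).
$$
This mesh is a mirror image of $\Omega_h$, and it is fitted for $\delta=1$. We identify the grid functions on each $X^\delta$ with $\R^{N^n}$. For $\sigma\ge0$ put
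$$
F_{\delta,\sigma}(u)=u-G(u_+^p+\sigma\one_z),\qquad\mathcal O_\delta=\{u:\|u\|_p^p<\theta\}.
$$
All zeros of $F_{\delta,\sigma}$ are non-negative. For such a zero, $g=-\Delta_{X^\delta}u$ satisfies $u^p\le g\le\Lambda u$, and hence
\begin{equation}\label{trivial}
g\le\Lambda^{p'}.
\end{equation}

\emph{Claim: for small $\delta$, no $F_{\delta,\sigma}$ has a zero on $\partial\mathcal O_\delta$.} Suppose there are such zeros along a sequence $\delta\to0$. In the proof of the claim, constants may depend on $N$. Call $x$ an $l$-node if exactly $l$ of its coordinates equal $\delta h$, and let $I$ be the set of $0$-nodes. On $I$ the functions $\Lambda$, $g$ and $u$ are bounded, by \eqref{trivial}. At an $l$-node with $l\ge1$ we have $\Lambda\le C/\delta$ and $w\le\delta^l$.

Every $l$-node $x$ with $l\ge1$ has an $(l-1)$-node $y$ as a neighbour, and $g(y)\ge0$ gives $u(x)\le h^2\Lambda(y)u(y)$. By induction $u(x)\le C\delta^{1-l}$. For $1\le l\le n-1$ it follows that
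$$
g(x)w(x)\le C\delta^{(p-1)(p'-l)}\to0.
$$
At the only $n$-node, \eqref{trivial} gives $g(z)w(z)\le C\delta^{n-p'}\to0$. So $\|g\one_{X^\delta\setminus I}\|_1\to0$.

By Theorem~\ref{green}, $v=G(g\one_{X^\delta\setminus I})$ satisfies $\|v\|_1\to0$, and thus $v\to0$ on $I$. By \eqref{torsion}, $u-v=G(u^p\one_I)$ is $O(\delta)$ outside $I$. Hence a subsequence of $u|_I$ converges to a solution on the fitted mesh $\Omega_{1/N}$ with $\|u\|_p^p=\theta$. This contradicts Lemma~\ref{gap}(a) and proves the claim.

\smallskip
Fix a small $\delta_1$ as in the claim. By \eqref{trivial}, $F_{\delta_1,\sigma}$ has no zero for large $\sigma$. So the Brouwer degree $\deg(F_{\delta_1,0},\mathcal O_{\delta_1},0)$ is $0$. By Lemma~\ref{gap}(a), the only zero of $F_{1,0}$ in $\overline{\mathcal O_1}$ is $0$, and the derivative there is the identity. So $\deg(F_{1,0},\mathcal O_1,0)=1$. By homotopy invariance, $F_{\delta,0}$ has a zero on $\partial\mathcal O_\delta$ for some $\delta\in(\delta_1,1)$.

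After a reflection we have, for every $N\ge4$, a positive solution with $\|u\|_p^p=\theta$ on a uniform mesh of width less than $1/N$. By Theorem~\ref{T3} a subsequence converges to a very weak solution $u$. By \eqref{nodefect}, $\int u^pw\,dx=\theta$. By Lemma~\ref{gap}(b), $u$ is unbounded.
\end{proof}

\section{Open questions}

\begin{itemize}
\item[(i)] For which $p$ are the solutions with $f=s^p$ bounded when only fitted meshes are allowed? Is this set of exponents an interval?
\item[(ii)] Does Theorem~\ref{T4} hold for all $p_n<p\le p_{n-1}$? Is every very weak solution in this range a limit of discrete solutions?
\item[(iii)] Does the necessity part of Theorem~\ref{T3} hold for meshes with bounded step ratios?
\item[(iv)] What are the critical exponents of Galerkin finite elements with exact integration? Our construction of spikes uses that the nonlinearity is evaluated at the nodes.
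\end{itemize}

\section*{Appendix}

\begin{proof}[Proof of Theorem \ref{heat}]
Write $D=\Delta_X$. The piecewise linear interpolant of a grid function $v$ satisfies $\int v^2\le\langle v,v\rangle$ and $\int v'^2=\langle-Dv,v\rangle$. Hence
$$
\|v\|_\infty^2\le2\langle v,v\rangle^{1/2}\langle-Dv,v\rangle^{1/2}.
$$
With the spectral theorem this gives $\|P_tv\|_\infty\le Ct^{-1/4}\langle v,v\rangle^{1/2}$. By duality and the semigroup property, $K_t\le Ct^{-1/2}$.

Next we show that $K_t(x,y)\le Cy/t$. We start from
$$
K_t(x,y)=\frac2t\int_0^{t/2}\sum_zK_{t-s}(x,z)K_s(z,y)m(z)\,ds.
$$
The grid function $z\mapsto z$ is superharmonic, so $\sum_{z\ge\sqrt t}K_s(z,y)m(z)\le y/\sqrt t$. The nodes $z\ge\sqrt t$ therefore contribute at most $Cy/t$. For the other nodes we use $\int_0^\infty K_s(z,y)\,ds=G(z,y)\le y$. Their contribution is at most
$$
\frac{2y}t\sum_{z<\sqrt t}\ \sup_{s\le t/2}K_{t-s}(x,z)m(z).
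$$
The term of the largest node $z<\sqrt t$ is at most $1$, because $P_t1\le1$. The remaining nodes have total mass at most $\sqrt t$, so their terms add up to at most $C$. This proves $K_t(x,y)\le Cy/t$. By reflection, $K_t(x,y)\le C\min\{t^{-1/2},d(y)/t\}$, which is the first bound in \eqref{hk}.

For the second bound, apply
\begin{equation}\label{duhamel}
P_tv(y)=v(y)+\int_0^tP_s(Dv)(y)\,ds
\end{equation}
to $v=(\cdot-y)^2$, which has $Dv\le2$.

For \eqref{off}, let $A_y$ be the set of nodes at distance at least $\rho/2$ from $y$. Choose $h_0>0$ and smooth functions $\chi_0,\dots,\chi_{l+1}:\R\to[0,1]$ which vanish at $y$, such that $\chi_0=1$ on $A_y$ and $\chi_{j+1}=1$ within distance $h_0$ of the support of $\chi_j$. The number $h_0$ and the bounds on $\chi_j''$ can be taken to depend only on $\rho$ and $l$. By \eqref{consist}, $D\chi_j\le C\chi_{j+1}$ for $j\le l$, and $D\chi_{l+1}\le C$. So \eqref{duhamel} and \eqref{torsion} give $P_t\chi_{l+1}(y)\le CG1(y)\le Cd(y)$. After $l+1$ further applications of \eqref{duhamel},
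$$
P_t\one_{A_y}(y)\le Ct^{l+1}d(y).
$$
If $|x-y|\ge\rho$, every node lies in $A_x$ or in $A_y$. Using \eqref{hk}, we conclude that
$$
K_{2t}(x,y)\le\frac CtP_t\one_{A_y}(y)+\frac{Cd(y)}tP_t\one_{A_x}(x)\le Ct^ld(y).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{green}]
Write $K_t(\cdot,y)=P_1P_{t-2}K_1(\cdot,y)$. By \eqref{hk} and the bound $\lambda_X\ge c$,
\begin{equation}\label{large}
K_t(x,y)\le Ce^{-ct}w(y)\qquad\text{for }t\ge3.
\end{equation}
If $d_i(y_i)\ge\rho_0$ for $i>k$, multiplying the one-dimensional bounds \eqref{hk} gives
\begin{equation}\label{small}
K_t(x,y)\le Ct^{-\nu/2}w(y)\qquad\text{for }t>0.
\end{equation}
Thus $\|P_tg\|_\infty\le Ct^{-\nu/2}\|g\|_1$ for the functions $g$ in the theorem. Since $P_t$ contracts $\|\cdot\|_1$ and $\|\cdot\|_\infty$, the Riesz--Thorin theorem gives
$$
\|P_tg\|_r\le Ct^{-\frac\nu2(\frac1q-\frac1r)}\|g\|_q\qquad(1\le q\le r\le\infty).
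$$
Together with \eqref{large}, integration in $t$ proves the first case.

For the second case we use the standard argument of \cite{Va}. Let $1<q<\nu/2$ and $\|g\|_q=1$, and split $Gg=\int_0^\infty P_tg\,dt$ at time $T$. The first part has $\|\cdot\|_q$-norm at most $T$, and the second is bounded by $CT^{1-\nu/(2q)}$. Given $\beta>0$, choose $T$ so that this bound equals $\beta/2$. Chebyshev's inequality gives
$$
\|\one_{\{|Gg|>\beta\}}\|_1\le(2T/\beta)^q=C\beta^{-r},\qquad\frac1r=\frac1q-\frac2\nu.
$$
This holds for all $q\in(1,\nu/2)$, so the Marcinkiewicz theorem yields the strong estimate.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
For (a), use \eqref{off} with $l=n$ in a coordinate where $|x_i-y_i|\ge\rho$, and \eqref{hk} in the others. Integrate over $t\le3$ and use \eqref{large} for the remaining times.

For (b), write $\zeta=\zeta_\rho=\prod_i\zeta_i$. By Minkowski's inequality it suffices to show that
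$$
\|(\zeta-\zeta(y))\,G(\cdot,y)\|_q\le Cw(y)\qquad\text{for all }y\in X.
$$
For $y\notin Q_{4\rho}$ this follows from (a). Let $y\in Q_{4\rho}$ and $t\le3$. The one-dimensional kernels satisfy
$$
\sum_{x_i}|\zeta_i(x_i)-\zeta_i(y_i)|\,K_t(x_i,y_i)\,d_i(x_i)m_i(x_i)\le C\sqrt t\,d_i(y_i).
$$
Indeed, if $d_i(y_i)\ge\rho$, this follows from the second bound in \eqref{hk} and the Cauchy--Schwarz inequality. Otherwise $i\le k$ and $y_i<\rho$. Then only nodes $x_i>2\rho$ contribute, and \eqref{off} applies.

Put $k_t=|\zeta-\zeta(y)|K_t(\cdot,y)/w(y)$. Using $|\zeta(x)-\zeta(y)|\le\sum_i|\zeta_i(x_i)-\zeta_i(y_i)|$, and $P_td_j\le d_j$ in the other coordinates, we find $\|k_t\|_1\le C\sqrt t$. By \eqref{small}, $\|k_t\|_\infty\le Ct^{-\nu/2}$. Hence
$$
\|k_t\|_q\le Ct^{\frac1{2q}-\frac\nu2(1-\frac1q)},
$$
which is integrable at $t=0$ when $q<\frac{\nu+1}{\nu-2}$. The times $t\ge3$ are covered by \eqref{large}.
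\end{proof}

\end{document}
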